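\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Events indexed by trees]{A short proof of the correlation theorem for events indexed by trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification}: 05D10, 05C05, 60C05.}
\thanks{\textit{Key words}: homogeneous trees, strong subtrees, weak compactness.}

\begin{abstract}
Attach an event of probability at least $\ee$ to each node of the infinite $b$-ary tree, and let $0<\theta<\ee$.
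Dodos, Kanellopoulos and Tyros proved that, on a suitable strong subtree of infinite height, any $n$ of these events
occur together with probability at least $\theta^{q(b,n)}$, where $q(b,n)$ is exponential in $n$.

We give a short proof of their theorem which rests on weak compactness and Jensen's inequality and uses no partition theorem.
The same proof replaces $q(b,n)$ by the optimal exponent $n$.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Overview}

Let $0<\theta<\ee\leq 1$. From any sequence of events of probability at least $\ee$ one can extract a subsequence in which,
for every $n$, any $n$ terms have joint probability at least $\theta^n$. This is classical; a sharper form was proved
by M.~I.~Taksar \cite{Ta}.

P.~Dodos, V.~Kanellopoulos and K.~Tyros \cite{DKT1} found an analogue for events indexed by a \textit{homogeneous tree}, that is,
a tree with a single root in which all nodes have the same finite number $b\geq 2$ of immediate successors. Subsequences are
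then replaced by \textit{strong subtrees} (see \S 2.1). Their lower bound for a strong subtree of height $k$ is $\theta^{p(b,k)}$, where
\begin{equation} \label{e-p}
p(b,k)=\frac{(2^b-1)^k-1}{2^b-2}=\sum_{i=0}^{k-1}(2^b-1)^i.
\end{equation}
For an arbitrary set of $n$ nodes they deduced the exponent $q(b,n)=p(b,2n-1)$, and they left open whether an exponent polynomial
in $n$ suffices \cite[\S 1.2.2]{DKT1}. By a separate argument they reached the exponent $n$ for a special class of sets,
called free. Their later papers \cite{DKT2,DKT3} treat products of trees and words; these depend on deep density theorems
and give much weaker bounds for general sets.

\subsection{The main results}

We shall see that the estimate for sequences holds for homogeneous trees without any loss.

\subsubsection{The infinite case}

The following statement is the one we prove directly.

\begin{thm} \label{t-main}
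Let $0<\theta<\ee\leq 1$ and let $T$ be a homogeneous tree. Suppose that to each $t\in T$ there corresponds an event $A_t$
of a probability space $(\Omega,\Sigma,\mu)$ with $\mu(A_t)\geq\ee$. Then $T$ has a strong subtree $S$ of infinite height
all of whose finite subsets $F$ satisfy
\begin{equation} \label{e-main}
\mu\Big(\bigcap_{t\in F}A_t\Big)\geq\theta^{|F|}.
\end{equation}
\end{thm}

Independent events of probability $\ee<1$, with $\theta$ close to $\ee$, show that the exponent in (\ref{e-main}) cannot be lowered.
A strong subtree of height $k$ has $\sum_{i<k}b^i$ nodes, and this number is at most $p(b,k)$ because $b\leq 2^b-1$.
Hence the main theorem of \cite{DKT1} follows at once.

\begin{cor}[{\cite[Theorem 1]{DKT1}}] \label{c-dkt}
Let $b$ be the branching number of $T$ and let $S$ be given by Theorem \ref{t-main}. If $k\geq 1$ and $R$ is a strong subtree
of $S$ of height $k$, then $\mu\big(\bigcap_{t\in R}A_t\big)\geq\theta^{p(b,k)}$.
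\end{cor}

Theorem \ref{t-main} also contains the results of \cite{DKT1} on arbitrary sets and on free sets (Corollary 2 and Theorem 3 there),
and it settles the question of polynomial dependence.

\subsubsection{The finite case}

Passing to a limit of joint distributions gives a finite version. It improves the exponent in \cite[Theorem 4]{DKT1}
but, unlike the argument given there, yields no bound for $N$.

\begin{cor} \label{c-finite}
Given integers $b\geq 2$ and $k\geq 1$ and reals $0<\theta<\ee\leq 1$, there is an integer $N$ for which the following holds.
Whenever events $A_t$ of probability at least $\ee$ are indexed by the $b$-ary tree of height $N$, this tree has a strong
subtree $S$ of height $k$ such that \textup{(\ref{e-main})} holds for all $F\subseteq S$.
\end{cor}

\subsection{Outline of the proof}

The proof in \cite{DKT1} first treats trees of height $2$, using generalized Shelah lines and repeated applications of Milliken's
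partition theorem \cite{Mi1,Mi2}. That case is then relativized, extended to vector trees and iterated, and the Borel form
of Milliken's theorem finishes the argument. None of these tools is needed here.

We build $S$ one level at a time, and we let a single function $u:\Omega\to[0,1]$ stand in for each event that has not yet been chosen.
The inductive hypothesis says, in essence, that
\[ \int u^j\prod_{t\in F}\one_{A_t}\,d\mu\geq\theta^{|F|+j} \]
for every set $F$ of nodes already chosen and every $j\geq 0$. To define $u$, we take a weak limit of indicator functions in each
direction in which the tree has to grow, and we form a conditional expectation of the minimum of these limits.
Two observations drive the induction. First, by Jensen's inequality, copies of $u$ can be exchanged for events indexed
by nodes of a common level (Proposition \ref{p-level}). Second, the weak limits in each direction can be confined to a set
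of small norm diameter (Lemma \ref{l-small}), so that $u$ hardly changes when each direction splits into $b$ new ones.

The individual devices have well-known sources. Recursions over levels with slowly decreasing constants are used
in \cite[\S 5 and \S 6.3]{DKT1}. Lemma \ref{l-limit} is an instance of A.~R\'enyi's stable convergence \cite{Re,AE}, and comparing
a subsequence with a conditionally independent sequence is the idea behind D.~Aldous' subsequence theorem \cite{Al}.
Taking limits along branches and then cutting the branches at one level is familiar from L.~Harrington's proof of the
Halpern--L\"auchli theorem (see \cite{TF}). Lemma \ref{l-small} adapts to trees the Baire category argument of I.~Namioka and
E.~Asplund \cite{NA}. No result of these works is assumed below.

\subsection{Organization of the paper}

Notation and the textbook facts we use are listed in \S 2. The two observations above are proved in \S 3.
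Theorem \ref{t-main} and Corollary \ref{c-finite} are derived in \S 4.


\section{Background material}

We write $\nn=\{0,1,2,\dots\}$ and $[m]=\{1,\dots,m\}$. Empty products and zeroth powers equal $1$, and an empty intersection
of events is the whole space.

\subsection{Trees and strong subtrees}

Up to isomorphism, the only homogeneous tree with branching number $b$ is the set $b^{<\nn}$ of finite sequences in
$\{0,\dots,b-1\}$ ordered by extension. From now on $T=b^{<\nn}$. We write $\ell(t)$ for the length of $t$, and $s\sqsupseteq t$ if $s$
extends or equals $t$. For $n\geq\ell(t)$ let $t^{(n)}$ be the node of length $n$ obtained by appending zeros to $t$;
for $n<\ell(t)$ put $t^{(n)}=t$.

A \textit{strong subtree of infinite height} is a set $S=\bigcup_{k\in\nn}S_k\subseteq T$ in which $S_0$ is a singleton,
the nodes of each $S_k$ have a common length, and $S_{k+1}$ consists of exactly one node $s\sqsupseteq d$ for each immediate
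successor $d$ in $T$ of a node of $S_k$. Stopping at $S_{k-1}$ gives a \textit{strong subtree of height $k$}.

\subsection{Probabilistic preliminaries}

All functions are real valued, and inequalities between them hold almost everywhere. For events $(A_t)_{t\in T}$ and
a finite set $F\subseteq T$ we abbreviate
\[ A(F)=\bigcap_{t\in F}A_t. \]
We rely on three standard facts.
\begin{enumerate}
\item[(F1)] Let $I$ be countable. Any sequence of Borel probability measures on $\{0,1\}^I$ has a subsequence which converges
on every clopen set to a Borel probability measure $\nu$. The space $L^2(\nu)$ is separable.
\item[(F2)] Closed, bounded, convex subsets of a Hilbert space are weakly compact.
\item[(F3)] Conditional expectation is a contraction on $L^1$, and $\ave[h^j\,|\,\cala]\geq\ave[h\,|\,\cala]^j$ for bounded $h\geq 0$
and $j\in\nn$ (Jensen's inequality).
\end{enumerate}
The next fact will let us check only finitely many inequalities at each step.

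\begin{fact} \label{f-moments}
Let $0<\beta<\alpha\leq 1$ and $N\in\nn$. There are an integer $J\geq 1$ and a real $\gamma>0$ such that the following holds
for every $i\in\{0,\dots,N\}$, every event $A$ and every measurable $v:\Omega\to[0,1]$. If
\[ \int_A v^j\,d\mu\geq\alpha^{i+j}-\gamma \ \text{ for all } j\in\{0,\dots,J\}, \]
then $\int_A v^j\,d\mu\geq\beta^{i+j}$ for all $j\in\nn$ with $i+j\geq 1$.
\end{fact}

\begin{proof}
Take $J\geq 1$ with $\alpha^{N+J}>\beta^J$. Then take $\gamma>0$ so small that $\alpha^{N+J}-\gamma\geq\beta^J$ and
$\alpha^l-\gamma\geq\beta^l$ for all $l\in[N+J]$. For $j\leq J$ the conclusion is immediate. For $j>J$, Jensen's inequality gives
\[ \int_A v^j\,d\mu\geq\Big(\int_A v^J\,d\mu\Big)^{j/J}\geq(\alpha^{N+J}-\gamma)^{j/J}\geq\beta^j\geq\beta^{i+j}. \qedhere \]
\end{proof}


\section{Weak limits}

Throughout this section $(A_t)_{t\in T}$ is a family of events with $\mu(A_t)\geq\ee$ for all $t\in T$.

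\subsection{Limit events}

We first change the probability space so that each sequence $(A_{t^{(n)}})_n$ acquires a limit event $B_t$.

\begin{lem} \label{l-limit}
There are a probability space $(\Omega',\Sigma',\nu)$ with $L^2(\nu)$ separable, events $(A'_t)_{t\in T}$ and $(B_t)_{t\in T}$ in it,
and an infinite set $L\subseteq\nn$ such that
\begin{enumerate}
\item[(a)] $\nu\big(A'(F)\big)=\mu\big(A(F)\big)$ for all finite $F\subseteq T$,
\item[(b)] $\nu(B_t)\geq\ee$ for all $t\in T$, and
\item[(c)] if $G\subseteq T$ is finite and $\varphi$ is bounded and measurable with respect to the $\sigma$-algebra $\cala$
generated by $(A'_t)_{t\in T}$, then
\[ \lim_{n\in L}\int\varphi\prod_{t\in G}\one_{A'_{t^{(n)}}}\,d\nu=\int\varphi\prod_{t\in G}\one_{B_t}\,d\nu. \]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega'=\{0,1\}^T\times\{0,1\}^T$ with its Borel $\sigma$-algebra, and consider the clopen sets $A'_t=\{(x,y):x_t=1\}$
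and $B_t=\{(x,y):y_t=1\}$. Let $\nu_n$ be the distribution of
\[ \big((\one_{A_t})_{t\in T},\,(\one_{A_{t^{(n)}}})_{t\in T}\big):\Omega\to\Omega'. \]
By (F1), the measures $\nu_n$ converge on clopen sets to some $\nu$ as $n$ runs through an infinite set $L$, and $L^2(\nu)$ is separable.
Parts (a) and (b) hold for every $\nu_n$, hence for $\nu$.

Let $F,G\subseteq T$ be finite and put $G^{(n)}=\{t^{(n)}:t\in G\}$. By (a), along $L$ we have
\[ \nu\big(A'(F\cup G^{(n)})\big)=\mu\big(A(F\cup G^{(n)})\big)=\nu_n\big(A'(F)\cap B(G)\big)\to\nu\big(A'(F)\cap B(G)\big). \]
This is (c) for $\varphi=\one_{A'(F)}$. The linear span of these functions contains the indicator of every set in the algebra
generated by $(A'_t)_{t\in T}$, so it is dense in $L^1(\Omega',\cala,\nu)$. The integrals in (c) are linear functionals of $\varphi$
of norm at most $1$ on this space, and (c) follows.
\end{proof}

By (a), it is enough to prove Theorem \ref{t-main} for the events $A'_t$.
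\medskip

\noindent\textbf{Convention.} \textit{Until the end of \S 4.1 we work in the space given by Lemma \ref{l-limit}. We drop the primes
and write $\mu$ for $\nu$.}
\medskip

By (F2), the set
\[ K=\Big\{g\in L^2(\mu): 0\leq g\leq 1 \text{ and } \int g\,d\mu\geq\ee\Big\} \]
is weakly compact. For $t\in T$ let
\begin{equation} \label{e-K}
K_t=\text{the weak closure of } \{\one_{B_r}: r\sqsupseteq t\} \text{ in } L^2(\mu).
\end{equation}
Each $K_t$ is a non-empty weakly compact subset of $K$, and $K_s\subseteq K_t$ whenever $s\sqsupseteq t$.

\subsection{Selecting one level}

The levels of $S$ will be produced by the following proposition.

\begin{prop} \label{p-level}
Let $t_1,\dots,t_m\in T$, let $g_i\in K_{t_i}$ for $i\in[m]$, and put $u=\ave[\min_i g_i\,|\,\cala]$. Let $\Phi$ be a finite set
of $\cala$-measurable functions from $\Omega$ to $[0,1]$, and let $\delta>0$. Then there are nodes $s_i\sqsupseteq t_i$ $(i\in[m])$
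of a common length such that the functions $f_i=\one_{A_{s_i}}$ satisfy
\begin{equation} \label{e-system}
\int\varphi\prod_{i\in I}f_i\,d\mu>\int\varphi\,u^{|I|}\,d\mu-\delta \ \text{ for all } \varphi\in\Phi \text{ and } I\subseteq[m].
\end{equation}
\end{prop}

\begin{proof}
Regard (\ref{e-system}) as a finite system of strict inequalities in the unknowns $f_1,\dots,f_m\in K$. It is solved by
$(g_1,\dots,g_m)$. Indeed, with $h=\min_i g_i$ we get from (F3) that
\[ \int\varphi\prod_{i\in I}g_i\,d\mu\geq\int\varphi\,h^{|I|}\,d\mu
=\int\varphi\,\ave\big[h^{|I|}\,|\,\cala\big]\,d\mu\geq\int\varphi\,u^{|I|}\,d\mu. \]
When all unknowns but one are fixed, each left-hand side in (\ref{e-system}) is a weakly continuous function of the remaining one.
So, by (\ref{e-K}), we can replace $g_1$ by $\one_{B_{r_1}}$ for some $r_1\sqsupseteq t_1$ and still have a solution. Treating
$g_2,\dots,g_m$ in turn in the same way, we reach a solution $(\one_{B_{r_1}},\dots,\one_{B_{r_m}})$ with $r_i\sqsupseteq t_i$ for all $i$.
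By part (c) of Lemma \ref{l-limit}, the nodes $s_i=r_i^{(n)}$ are as required once $n\in L$ is large enough.
\end{proof}

\subsection{Persistent sets}

Next we show how to keep the weak limits close in norm.

\begin{defn} \label{d-persistent}
A weakly closed set $C\subseteq K$ is \emph{persistent above} a node $t$ if $C\cap K_s\neq\varnothing$ for all $s\sqsupseteq t$.
\end{defn}

The set $K$ is persistent above the root. A set which is persistent above $t$ is also persistent above every extension of $t$.

\begin{lem} \label{l-small}
If $C$ is persistent above $d$ and $\delta>0$, then some $C'\subseteq C$ of $L^2$-diameter at most $\delta$ is persistent above
some $t\sqsupseteq d$.
\end{lem}

\begin{proof}
Cover the separable space $L^2(\mu)$ by closed balls $U_1,U_2,\dots$ of radius $\delta/2$; they are weakly closed by (F2).
If the lemma fails, then no set $C\cap U_i$ is persistent above any extension of $d$. We can therefore choose successively
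$d\sqsubseteq t_1\sqsubseteq t_2\sqsubseteq\cdots$ with $C\cap U_i\cap K_{t_i}=\varnothing$ for all $i$. The sets $C\cap K_{t_i}$
are non-empty, weakly compact and decreasing, so they have a common point. This point lies in none of the balls, a contradiction.
\end{proof}


\section{Proof of Theorem \ref{t-main} and its finite version}

\subsection{Proof of Theorem \ref{t-main}}

Fix reals $\ee=\theta_0>\theta_1>\cdots$, all greater than $\theta$. We construct the levels $S_0,S_1,\dots$ of $S$ in order.
Let $D_0$ consist of the root of $T$, let $D_{k+1}$ be the set of immediate successors in $T$ of the nodes of $S_k$,
and put $R_k=\bigcup_{i<k}S_i$. Along with the levels we choose sets $C_d\subseteq K$ $(d\in D_k)$, so that the following
hold for each $k\in\nn$.
\begin{enumerate}
\item[(C1)] $S_k=\{s_d:d\in D_k\}$, where the nodes $s_d\sqsupseteq d$ have a common length.
\item[(C2)] For each $d\in D_k$ the set $C_d$ is persistent above $d$.
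\item[(C3)] For every choice of $g_d\in C_d$ $(d\in D_k)$, the function $u=\ave[\min_{d\in D_k}g_d\,|\,\cala]$ satisfies
\[ \int_{A(F)}u^j\,d\mu\geq\theta_k^{|F|+j} \ \text{ for all } F\subseteq R_k \text{ and } j\in\nn. \]
\end{enumerate}
This will prove the theorem. Indeed, (C1) says that $S=\bigcup_k S_k$ is a strong subtree of infinite height. Every finite
$F\subseteq S$ lies in some $R_k$, and (C3) with $j=0$ gives (\ref{e-main}).

To start, attach the set $K$ to the root. Then (C2) holds for $k=0$. So does (C3), because $R_0$ is empty and
$\int u^j\,d\mu\geq(\int u\,d\mu)^j\geq\ee^j$.

Suppose now that the levels $S_i$ $(i<k)$ and the sets $C_d$ $(d\in D_k)$ have been chosen as required; note that $|D_k|=b^k$.
We have to define $S_k$ and the sets $C_e$ $(e\in D_{k+1})$. Let $J$ and $\gamma$ be given by Fact \ref{f-moments} for
$\alpha=\theta_k$, $\beta=\theta_{k+1}$ and $N=|R_k|+b^k$, and put
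\[ \delta=\frac{\gamma}{1+Jb^{k+1}}. \]
For each $d\in D_k$, Lemma \ref{l-small} provides a set $C'_d\subseteq C_d$ of diameter at most $\delta$ which is persistent above
some $t_d\sqsupseteq d$. Pick $g_d\in C'_d\cap K_{t_d}$ and let $u=\ave[\min_{d\in D_k}g_d\,|\,\cala]$. Proposition \ref{p-level},
applied to these nodes and functions, to $\delta$ and to
\[ \Phi=\big\{\one_{A(F)}\,u^j: F\subseteq R_k \text{ and } 0\leq j\leq J\big\}, \]
yields nodes $s_d\sqsupseteq t_d$ of a common length. Define $S_k=\{s_d:d\in D_k\}$, and put $C_e=C'_d$ for each immediate
successor $e$ of $s_d$. Then (C1) holds for $k$, and (C2) holds for $k+1$ since $e\sqsupseteq t_d$.

It remains to verify (C3) for $k+1$. Let $g_e\in C_e$ $(e\in D_{k+1})$ be arbitrary and put $v=\ave[\min_{e\in D_{k+1}}g_e\,|\,\cala]$.
For $e\in D_{k+1}$ let $d(e)$ be the node of $D_k$ which $e$ extends. Both $g_e$ and $g_{d(e)}$ belong to $C'_{d(e)}$, so
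$\|g_e-g_{d(e)}\|_1\leq\|g_e-g_{d(e)}\|_2\leq\delta$. Every $d\in D_k$ is of the form $d(e)$, and hence
\begin{equation} \label{e-close}
\|v-u\|_1\leq\big\|\min_e g_e-\min_e g_{d(e)}\big\|_1\leq\sum_{e\in D_{k+1}}\|g_e-g_{d(e)}\|_1\leq b^{k+1}\delta.
\end{equation}
Let $H\subseteq R_{k+1}$, and write $H=F\cup\{s_d:d\in I\}$ with $F\subseteq R_k$ and $I\subseteq D_k$. Then $|H|=|F|+|I|\leq N$.
For $0\leq j\leq J$ we have $|v^j-u^j|\leq J|v-u|$, and therefore
\begin{eqnarray*}
\int_{A(H)}v^j\,d\mu & \stackrel{(\ref{e-close})}{\geq} & \int_{A(F)}u^j\prod_{d\in I}\one_{A_{s_d}}\,d\mu-Jb^{k+1}\delta \\
& \stackrel{(\ref{e-system})}{\geq} & \int_{A(F)}u^{j+|I|}\,d\mu-\gamma
\ \stackrel{\mathrm{(C3)}}{\geq} \ \theta_k^{|H|+j}-\gamma.
\end{eqnarray*}
By Fact \ref{f-moments}, we get $\int_{A(H)}v^j\,d\mu\geq\theta_{k+1}^{|H|+j}$ for all $j\in\nn$ with $|H|+j\geq 1$. If $|H|+j=0$,
both sides equal $1$. Thus (C3) holds for $k+1$, and Theorem \ref{t-main} is proved. \qed

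\subsection{Proof of Corollary \ref{c-finite}}

Suppose that for every $N$ there is a counterexample $(A^N_t)_{\ell(t)<N}$. For $\ell(t)\geq N$ let $A^N_t$ be the whole space,
and let $\nu_N$ be the distribution of $(\one_{A^N_t})_{t\in T}$ on $\{0,1\}^T$. By (F1), a subsequence of $(\nu_N)$ converges
on clopen sets to some $\nu$. The events $X_t=\{x:x_t=1\}$ satisfy $\nu(X_t)\geq\ee$. Apply Theorem \ref{t-main} to them, with
$(\theta+\ee)/2$ in place of $\theta$, and let $S$ consist of the first $k$ levels of the resulting tree. Then
$\nu\big(X(F)\big)>\theta^{|F|}$ for every non-empty $F\subseteq S$. These finitely many strict inequalities concern clopen sets,
so they also hold for some $\nu_N$ with $N$ greater than the length of every node of $S$. This contradicts the choice of $(A^N_t)$. \qed

\subsection{Comments}

Homogeneity enters the estimates only through (\ref{e-close}): the number $b^{k+1}$ of new directions is known before $\delta$,
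and hence before the level $S_k$, is chosen. Some restriction of this kind is necessary, since the theorem can fail for finitely
branching trees whose branching is unbounded \cite[Appendix A]{DKT1}.


\end{document}
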